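# Ward identities and sharp bounds on conductivities and viscosities in holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the holographic relations between momentum conductivity and viscosity found by Hoyos and Rodríguez Fernández. For Einstein gravity coupled to a scalar with an arbitrary potential, we fix the term they left undetermined and show that the relations come with optimal bounds. In 2+1 and 3+1 dimensions, at every timelike frequency and momentum, the transverse conductivity per unit entropy is at least that of the conformal plasma at the same temperature. Equality at a single point forces the geometry to be the conformal black brane. In any dimension, $s/4\pi$ is a strict lower bound for the dynamical shear viscosity inside the light cone, and this bound fails along every spacelike ray. The proofs combine a conserved probability current with quadratic forms that are monotonic in the radial direction.

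## 1. Introduction

Holography gives access to the transport properties of strongly coupled fluids well outside the hydrodynamic regime. Results that do not depend on the details of the gravity dual are of particular interest. The best known is the value $s/4\pi$ of the static shear viscosity in two-derivative gravity, where $s$ is the entropy density [1].

Ward identities are a second source of general results. They tie viscosities to the momentum dependence of conductivities, both in Galilean systems [2] and in general [3]. Hoyos and Rodríguez Fernández [4] derived such relations from the bulk, for Einstein gravity coupled to a scalar. For the $O(k^2)$ terms of the transverse and longitudinal momentum conductivities in 2+1 dimensions they found

$$\kappa_T^{(2)}=\frac{\eta(\omega)}{\omega^2},\qquad \kappa_L^{(2)}=\frac{\eta(\omega)+\zeta(\omega)-{\rm Im}\,W^{(1)}_{\rm odd}}{\omega^2}.\tag{1.1}$$

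Their method does not determine $W_{\rm odd}$. Moreover, (1.1) involves the viscosities at finite frequency, which depend on the model. It therefore does not connect the conductivity to the static viscosity, except as $\omega\to0$.

Less is known at finite frequency. Spectral functions have been computed numerically in conformal [5] and non-conformal [6] models. There are also sum rules and product formulas [7], and relations among second-order transport coefficients [8]. To our knowledge, no model-independent pointwise lower bound beyond positivity has been proved.

We work with the models of [4] in $d\ge2$ spatial dimensions. We first show that $W_{\rm odd}$ is real and that $\omega^2\kappa_{T,L}=k^2\eta_{T,L}$ holds at all momenta. Our main result is that, for $|k|<|\omega|$,

$$\boxed{\ \frac{\omega^2}{k^2}\,\frac{\kappa_T(\omega,k)}{s}=\frac{\eta_T(\omega,k)}{s}\ \ge\ \left.\frac{\eta_T(\omega,k)}{s}\right|_{\text{CFT at the same }T}>\ \frac1{4\pi}.\ }\tag{1.2}$$

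The first inequality is proved for $d=2,3$, and it is an equality only for the AdS black brane. The bound $\eta_T/s>1/4\pi$ is proved for all $d$. We also obtain a sharp bound in the sound channel of a CFT, a closed-form bound at order $k^2$, and an upper bound outside the light cone.

The inequalities are the new content. The exact identities agree with field theory [3], and we derive them from pure gauge solutions, as used in [9]. The relation between spectral functions and a conserved radial flux is also known [10]. The monotonic quantity of the background is the one in the holographic c-theorem and its thermal version [11]. On the mathematical side we adapt ideas of Sonin and Pólya [12] and of Hartman [13]; related bounds for one-dimensional scattering appear in [14].

In §2 we derive the identities and illustrate the method in a CFT. In §3 we turn on the scalar and prove (1.2). We discuss the results in §4. The appendices contain the properties of the current, the fluctuation equations and a monotonicity lemma.

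## 2. Shear and sound bounds in a CFT

We keep the scalar in the notation, since §§2.1 and 2.2 apply with or without it. The action and the background are

$$S=\frac1{16\pi G_N}\int d^{d+2}x\sqrt{-g}\,\big(R-(\partial\phi)^2-2V(\phi)\big),$$

$$ds^2=dr^2+e^{2A(r)}\big(-e^{2B(r)}dx_0^2+d\vec x^{\,2}\big),\qquad\phi=\phi_0(r).$$

We assume a regular non-degenerate horizon at $r_H$ and an AdS boundary of unit radius, so that $A-r\to0$ and $B\to0$ as $r\to\infty$. The scalar is dual to a relevant operator of dimension $\Delta$ in standard quantization, with constant source $\lambda$. Writing $n=d+1$, Einstein's equations imply

$$\big(e^{nA+B}B'\big)'=0,\qquad\big(e^{-B}A'\big)'=-\tfrac1d\,e^{-B}\phi_0'^{\,2}.\tag{2.1}$$

The second equation gives $A'\ge e^B>0$. The entropy density is $s=e^{dA_H}/4G_N$, and evaluating the first integral at the horizon gives $e^{nA+B}B'=2\pi Te^{dA_H}$.

We use the variables

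$$z=e^{A_H-A},\qquad f=e^{2B},\qquad t=1-f,\qquad d\ell=-4\pi Te^{-A-B}dr.$$

The tortoise coordinate $\ell$ runs from $0$ at the boundary to $\infty$ at the horizon. The first integral becomes

$$\partial_\ell t=fz^d,\tag{2.2}$$

and both $z$ and $t$ increase from $0$ to $1$. The CFT corresponds to constant $\phi_0$ and $t=z^n$.

Fluctuations are proportional to $e^{-i\omega x^0+ikx^1}$, with $k$ real and, without loss of generality, $\omega>0$. We define

$$w=\frac{\omega}{4\pi T},\qquad u=\frac{k^2}{\omega^2},\qquad m=1-uf.$$

### 2.1 Ward identities

Perturb the boundary metric by $h_{\mu\nu}$ at fixed $\lambda$, and let $\mathcal T^{\mu\nu}=\sqrt{-g^{(0)}}\langle T^{\mu\nu}\rangle$. Retarded correlators are defined, away from their poles, by

$$\delta\mathcal T^{\mu\nu}=-\tfrac12\Gamma^{\mu\nu\alpha\beta}h_{\alpha\beta},$$

evaluated on solutions that are regular at the future horizon [15]. The Kubo formulas are those of [4]:

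$$(\kappa_T,\kappa_L,\eta_T,\eta_L)=-\frac1\omega\,{\rm Im}\,\big(\Gamma^{0202},\Gamma^{0101},\Gamma^{1212},\Gamma^{1111}\big).$$

At $k=0$ one has $\eta_T=\eta(\omega)$ and $\eta_L=\frac{2(d-1)}d\eta(\omega)+\zeta(\omega)$.

Let $T^{\mu\nu}={\rm diag}(\varepsilon,P,\dots,P)$ and $k_\mu=(-\omega,k,0,\dots)$. The bulk momentum constraint gives $\nabla_\mu\langle T^{\mu\nu}\rangle=0$ [16]. Its linearization is

$$k_\mu\Gamma^{\mu\nu\alpha\beta}=k_\mu T^{\mu\alpha}\eta^{\nu\beta}+k_\mu T^{\mu\beta}\eta^{\nu\alpha}-k^\nu T^{\alpha\beta}.\tag{2.3}$$

For the second pair of indices, take a plane-wave vector field $\epsilon^\mu$ on the boundary. Extend it to the bulk with a radial profile equal to one near the boundary and zero near the horizon. The Lie derivative of the background along this field is a regular solution, with

$$h_{\mu\nu}=i(k_\mu\epsilon_\nu+k_\nu\epsilon_\mu),\qquad\delta\mathcal T^{\alpha\beta}=ik_\mu\big(\epsilon^\mu T^{\alpha\beta}-\epsilon^\alpha T^{\mu\beta}-\epsilon^\beta T^{\alpha\mu}\big).$$

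Hence $k_\mu\Gamma^{\alpha\beta\mu\nu}$ also equals the right-hand side of (2.3). For $j=1,2$, with no sum, the two identities give

$$\Gamma^{0j1j}=\Gamma^{1j0j}=\frac k\omega\big(\Gamma^{1j1j}-P\big),\qquad\omega^2\big(\Gamma^{0j0j}-\varepsilon\big)=k^2\big(\Gamma^{1j1j}-P\big).\tag{2.4}$$

Taking imaginary parts,

$$\kappa_T=u\,\eta_T,\qquad\kappa_L=u\,\eta_L.\tag{2.5}$$

The undetermined term of [4] is $W_{\rm odd}=-[\Gamma_{1101}+\overline\Gamma_{0111}]_{\rm odd}$, where the bracket selects the part odd in $k$. By rotational invariance $\Gamma^{1111}$ is even. In our conventions, therefore,

$$W_{\rm odd}=\frac{2k}\omega\big({\rm Re}\,\Gamma^{1111}-P\big).$$

This is real and drops out of (1.1), a conclusion that real contact terms do not affect.

Unlike the correlator identities in [4], eq. (2.4) contains no complex conjugation. In the shear channel the conjugate arose there from treating the horizon current as even in $k$ at fixed sources. We will see that this current is proportional to $|\omega h_{12}+kh_{02}|^2$.

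### 2.2 Probability current

The symplectic product of a fluctuation with its complex conjugate defines a probability current $J$. It is gauge invariant and independent of $r$, and it needs no auxiliary fields (Appendix A). Its boundary value is

$$J=\tfrac12\,{\rm Im}\big(\bar h_{\mu\nu}\,\delta\mathcal T^{\mu\nu}\big).\tag{2.6}$$

The shear channel has a single gauge-invariant field $\psi$, with boundary value $h_{12}+\frac k\omega h_{02}$. As shown in Appendix B.1, it satisfies

$$\partial_\ell\psi=z^dm\,\Pi,\qquad\partial_\ell\Pi=-w^2z^{-d}\psi,\qquad J=sT\,{\rm Im}(\bar\psi\,\Pi).\tag{2.7}$$

For $u<1$ we have $m>0$, and we can introduce a coordinate $\xi$ by $d\xi=z^dm\,d\ell$. By (2.2),

$$\xi=-\ln(1-t)-ut.\tag{2.8}$$

This relation is the same for every potential, which is what will allow us to compare different theories. Denoting $\partial_\xi$ by a dot, $\psi$ solves

$$\ddot\chi+w^2\varrho(\xi)\,\chi=0,\qquad0<\xi<\infty,\tag{2.9}$$

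with $\varrho=\varrho_T\equiv1/(z^{2d}m)$.

All the densities $\varrho$ we will meet are $O(\xi^{-2d/n})$ at the origin and $1+O(e^{-\xi})$ at infinity. Thus $\int_0^\infty\xi|\varrho-1|\,d\xi$ is finite, and the Volterra equations of $s$-wave scattering provide two solutions of (2.9):

- a real solution $y$, with $y(0)=0$ and $\dot y(0)=1$;
- the ingoing solution $\chi\simeq e^{iw\xi}$, for which $\chi(0)$ is finite and $\xi\dot\chi\to0$ at the origin.

Their Wronskian is $\chi\dot y-\dot\chi y=\chi(0)$. Evaluating it at infinity gives

$$\frac1{\mathcal R[\varrho]}\equiv|\chi(0)|^2=\lim_{\xi\to\infty}\big(\dot y^2+w^2y^2\big)>0.\tag{2.10}$$

Now turn on only $h_{12}$, so that $\psi=h_{12}\chi/\chi(0)$. The current equals $\omega\eta_T|h_{12}|^2$ at the boundary and $sTw\mathcal R|h_{12}|^2$ at the horizon. Therefore

$$\eta_T(\omega,k)=\frac s{4\pi}\,\mathcal R[\varrho_T].\tag{2.11}$$

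### 2.3 Bounds

Suppose that $\dot\varrho<0$, and consider Sonin's quadratic form

$$F=\dot y^2+w^2\varrho\,y^2,\qquad\dot F=w^2\dot\varrho\,y^2.$$

It decreases from $F(0)=1$ to $F(\infty)=1/\mathcal R$. In particular $|\dot y|\le1$, so $|y|\le\xi$. Integrating $\dot F$, and then integrating by parts, we find

$$0<1-\frac1{\mathcal R[\varrho]}=w^2\int_0^\infty|\dot\varrho|\,y^2\,d\xi\ \le\ 2w^2\int_0^\infty\xi\,(\varrho-1)\,d\xi.\tag{2.12}$$

So $\mathcal R>1$ at every nonzero frequency, and $\mathcal R\to1$ as $w\to0$ at fixed $u$.

Since $z$ increases with $\xi$ and $m$ does not decrease, $\varrho_T$ is decreasing. Hence

$$\eta_T(\omega,k)>\frac s{4\pi},\qquad|k|<|\omega|.\tag{2.13}$$

In a CFT the sound channel can be treated in the same way. Define

$$\mathcal D=1-u+\frac{d-1}{2d}\,ut,\qquad\sigma_0=\mathcal D+\frac{d-1}d\,uf,\qquad d\xi=z^d\,\frac{\mathcal D^2}{\sigma_0^2}\,d\ell.\tag{2.14}$$

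Appendix B.2 shows that the gauge-invariant field is $\sigma=\sigma_0\chi$, where $\chi$ solves (2.9) with

$$\varrho_L=\Big(\frac{\sigma_0}{\mathcal D}\Big)^4\Big[\frac{1-u}{z^{2d}}+\frac u{z^{d-1}}\Big],\qquad J=\frac{2(d-1)}d\,sT\,{\rm Im}(\bar\chi\dot\chi).\tag{2.15}$$

For $u<1$, the function $\mathcal D$ is positive and non-decreasing while $f$ decreases. Thus $\varrho_L$ decreases to $1$.

With only $h_{11}$ turned on, the boundary values are $\sigma=h_{11}/2$, $\sigma_0=1-u/d$ and $J=\omega\eta_L|h_{11}/2|^2$. It follows that

$$\eta_L=\frac{2(d-1)}d\,\frac s{4\pi}\,\frac{\mathcal R[\varrho_L]}{(1-u/d)^2}.$$

Using (2.5) and (2.12),

$$\kappa_L(\omega,k)>\frac{2(d-1)}d\,\frac s{4\pi}\,\frac{\omega^2k^2}{(\omega^2-k^2/d)^2},\qquad0<|k|<|\omega|.\tag{2.16}$$

The right-hand side is the Navier–Stokes result to first order in the viscosity. By (2.12), both (2.13) and (2.16) are saturated as $\omega\to0$ along any timelike ray.

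## 3. Shear and bulk bounds in a non-CFT

The proof of (2.13) did not use conformal invariance, so that bound holds for any potential. To go further we compare $\varrho_T$ with its conformal counterpart at the same $w$ and $u$.

By (2.8), $t$ and $m$ are the same functions of $\xi$ in both theories. Hence

$$\varrho_T=\gamma\,\varrho_{\rm CFT},\qquad\varrho_{\rm CFT}=\frac1{t^{2d/n}\,m},\qquad\gamma=\Big(\frac t{z^n}\Big)^{2d/n}.\tag{3.1}$$

The first integral of (2.1) gives

$$\frac{dt}{d(z^n)}=\frac{4\pi Te^{-A_H}}n\,\frac{e^B}{A'}.$$

By the second equation in (2.1), the right-hand side does not increase with $z$. Thus $t$ is a concave function of $z^n$ that vanishes at the origin. It follows that **$\gamma$ is non-increasing in $\xi$ and tends to $1$ at the horizon**. Moreover, $\gamma\equiv1$ if and only if $e^{-B}A'$ is constant, that is, if and only if $\phi_0$ is constant.

### 3.1 Comparing two backgrounds

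Consider in general two densities $\varrho=\gamma\varrho_0$, with $\gamma$ non-increasing and $\gamma(\infty)=1$. Let $\chi_0$ be the ingoing solution for $\varrho_0$, and let $\alpha=|\chi_0|^2$. We will need the property

$$\partial_\xi\big(\varrho_0\,\alpha^2\big)<0,\tag{3.2}$$

which involves only the reference density. In Appendix C we prove it for $\varrho_0=\varrho_{\rm CFT}$, for $d=2,3$, all $w>0$ and all $0\le u<1$.

Let $y$ be the real solution for $\varrho$, and set $\mu=w^2(\gamma-1)\varrho_0$. The quadratic form that replaces $F$ mixes the two problems:

$$E=|\chi_0\dot y-\dot\chi_0y|^2+\mu\,\alpha\,y^2.$$

The second term vanishes at both ends. Using (2.10),

$$E(0)=\frac1{\mathcal R[\varrho_0]},\qquad E(\infty)=\frac1{\mathcal R[\varrho]}.$$

The equations of motion give $\partial_\xi(\chi_0\dot y-\dot\chi_0y)=-\mu\chi_0y$, and therefore

$$\partial_\xi|\chi_0\dot y-\dot\chi_0y|^2=-2\mu\alpha\,y\dot y+\mu\dot\alpha\,y^2.$$

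The terms in $y\dot y$ cancel in $\dot E$, which leaves

$$\dot E=\frac{w^2y^2}\alpha\,\partial_\xi\big[(\gamma-1)\,\varrho_0\alpha^2\big].$$

The bracket is a product of two non-negative, non-increasing functions. It is strictly decreasing wherever $\gamma>1$, and $y$ has only isolated zeros. We conclude that

$$\mathcal R[\gamma\varrho_0]\ge\mathcal R[\varrho_0],\quad\text{with equality only if }\gamma\equiv1.\tag{3.3}$$

Together with (2.5), (2.11), (2.13) and (3.1), this proves (1.2), including the statement about equality.

The same argument gives a closed-form bound at $k=0$ in every dimension. Take $\varrho_0=1/t$, which also satisfies (3.2) by Appendix C. The ratio $\gamma=(t/z^n)\,z^{1-d}$ decreases to $1$. Here $f=e^{-\xi}$, and the reference equation is hypergeometric:

$$\chi_0=f^{-iw}\,{}_2F_1(-iw,-iw;1-2iw;f),\qquad|\chi_0(0)|^2=\left|\frac{\Gamma(1-2iw)}{\Gamma(1-iw)^2}\right|^2=\frac{\tanh\pi w}{\pi w}.$$

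Then (3.3) becomes

$$\omega^2\kappa_T^{(2)}=\eta(\omega)>\frac s{4\pi}\,\frac\omega{4T}\coth\frac\omega{4T}.\tag{3.4}$$

### 3.2 Spacelike momenta

For $u>1$ the function $m$ changes sign at the point $\ell_*$ where $f=1/u$. The first-order system (2.7) is regular there. Let $(y,\varpi)$ be its real solution with boundary value $(0,1)$. The Wronskian argument of §2.2 gives

$$\frac s{4\pi\eta_T}=\lim_{\ell\to\infty}\big(\varpi^2+w^2y^2\big).$$

For $\ell<\ell_*$ we have $m<0$, so the equations for $(-y,\varpi)$ have positive coefficients. Hence $\varpi\ge1$ on this interval, and by (2.2)

$$-y(\ell_*)\ge\int_0^{\ell_*}z^d|m|\,d\ell=\int_0^{1-1/u}\Big(u-\frac1{1-t}\Big)dt=u-1-\ln u.$$

For $\ell>\ell_*$,

$$\partial_\ell\big(w^2y^2+z^{2d}m\,\varpi^2\big)=\varpi^2\,\partial_\ell(z^{2d}m)\ge0.$$

The limit at the horizon is therefore at least $w^2y(\ell_*)^2$. For any potential and any $d$, this gives

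$$\eta_T(\omega,k)\le\frac s{4\pi}\,\frac1{w^2\,(u-1-\ln u)^2},\qquad|k|>|\omega|.\tag{3.5}$$

Thus $\eta_T\to0$ at large frequency along every spacelike ray. The light cone in (1.2) cannot be replaced by a wider cone.

### 3.3 Bulk viscosity

Set $k=0$ and $h_{ij}=h\,\delta_{ij}$. If $\delta g_{ij}=e^{2A}H\delta_{ij}$, the gauge-invariant field is

$$\varphi=\delta\phi-\frac{\phi_0'}{2A'}\,H.$$

It obeys a single second-order equation (Appendix B.3). Its ingoing solutions behave as $\varphi_He^{iw\ell}$, and they vanish identically if $\varphi_H=0$.

The current equals $\frac{d^2}4\omega\zeta|h|^2$ at the boundary and $2sTw|\varphi_H|^2$ at the horizon. This gives the familiar flux formula (compare [17])

$$\zeta(\omega)=\frac{2s}{\pi d^2}\left|\frac{\varphi_H}h\right|^2.$$

Near the boundary, the coefficient of $e^{-(n-\Delta)r}$ in $\varphi$ is $\frac12(n-\Delta)\lambda h$. If $\lambda\ne0$, then $\varphi$ does not vanish identically, and $\zeta(\omega)>0$. If $\lambda=0$, the trace Ward identity and (2.3) reduce $\delta_{ij}\delta\mathcal T^{ij}$ to a real multiple of $h$, so $\zeta(\omega)=0$. By (2.5),

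$$\kappa_L^{(2)}-\frac{2(d-1)}d\,\kappa_T^{(2)}=\frac{\zeta(\omega)}{\omega^2}\ge0,\tag{3.6}$$

with equality at any one nonzero frequency if and only if $\lambda=0$.

## 4. Discussion

In the 2+1 dimensional setting of [4], the relations (1.1) are replaced by

$$\omega^2\kappa_L^{(2)}=\eta+\zeta\ \ge\ \omega^2\kappa_T^{(2)}=\eta\ \ge\ s\left.\frac{\eta(\omega)}s\right|_{\rm CFT}>\ \frac{s\,\omega}{16\pi T}\coth\frac\omega{4T}.$$

No undetermined term remains, and the cases of equality are known. The equalities extend to all momenta, and the comparison with the CFT extends to all timelike momenta. Since the CFT belongs to the class of models considered, no model-independent lower bound on $\kappa_T/s$ can improve on (1.2) at any timelike $(\omega/T,k/T)$.

One motivation for relating conductivities to viscosities is that the former are easier to measure. In these models, a single value of $\kappa_T$ at any timelike momentum bounds the *static* viscosity from above:

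$$\eta(0)\le\frac{\omega^2\,\kappa_T(\omega,k)}{k^2\,\mathcal R[\varrho_{\rm CFT}]}\qquad(d=2,3).$$

Equation (3.4) also shows that $\omega=0$ is the strict global minimum of $\eta(\omega)$. The absence of a transport peak, seen numerically in [5], therefore holds for every scalar potential.

These inequalities are properties of two-derivative gravity. They should not be expected in a general field theory, since a transport peak develops away from infinite coupling [18].

Several cases remain open. We have checked (3.2) for the conformal density only when $d=2,3$. In a non-CFT, our longitudinal bound is restricted to order $k^2$, because at finite momentum the scalar mixes with the sound mode. Finally, the comparison with the CFT uses (2.2), which is modified by a charge density or a magnetic field. The weaker bound $\eta(\omega)>s/4\pi$ requires only that $h_{12}$ obey the massless scalar equation and that the transverse area grow outwards, so it also covers isotropic charged and dyonic branes.

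## A. Holographic renormalization and the current

Write the metric as

$$ds^2=N^2dr^2+g_{\mu\nu}(dx^\mu+N^\mu dr)(dx^\nu+N^\nu dr).$$

Let $\partial_\perp=N^{-1}(\partial_r-\mathcal L_{\vec N})$ and $K_{\mu\nu}=\frac12\partial_\perp g_{\mu\nu}$. The radial momenta are

$$\pi^{\mu\nu}=\frac{\sqrt{-g}}{16\pi G_N}\big(Kg^{\mu\nu}-K^{\mu\nu}\big),\qquad\pi_\phi=-\frac{\sqrt{-g}}{8\pi G_N}\,\partial_\perp\phi.$$

For a plane-wave solution with real $\omega$ and $k$, define

$$J={\rm Im}\big(\overline{\delta g_{\mu\nu}}\,\delta\pi^{\mu\nu}+\overline{\delta\phi}\,\delta\pi_\phi\big).\tag{A.1}$$

This is the radial component of the symplectic current evaluated on the solution and its conjugate. That current is conserved on shell, and it changes by an exact form under linearized diffeomorphisms [19]. All the bilinears involved are independent of $x^\mu$. Hence $J$ is independent of $r$ and gauge invariant.

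The counterterms [16] form a real local functional of the induced fields. They shift the linearized momenta by its Hessian, which is Hermitian, so they drop out of (A.1) at any cutoff. We may therefore use renormalized momenta in (A.1). Removing the cutoff in radial gauge, at fixed $\lambda$, gives (2.6).

## B. Equations of motion

With hats denoting the curvature of a radial slice, Einstein's equations are

$$\nabla_\mu K^\mu{}_\nu-\partial_\nu K=\partial_\perp\phi\,\partial_\nu\phi,\tag{B.1}$$

$$K^2-K^\mu{}_\nu K^\nu{}_\mu=\hat R-2V+(\partial_\perp\phi)^2-\nabla_\mu\phi\nabla^\mu\phi,\tag{B.2}$$

$$\partial_\perp K^\mu{}_\nu+KK^\mu{}_\nu=\hat R^\mu{}_\nu-\frac{\nabla^\mu\nabla_\nu N}N-\nabla^\mu\phi\nabla_\nu\phi-\frac{2V}d\,\delta^\mu_\nu.\tag{B.3}$$

We abbreviate

$$a=A',\quad b=B',\quad K_0=na+b,\quad\Omega^2=\frac{\omega^2e^{-2A}}f,\quad N=1+q,\quad\delta g_{\mu\nu}=e^{2A}H_{\mu\nu}.$$

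Because $\omega\ne0$ and $a\ne0$, each gauge used below is reached algebraically. Each master field is a combination of $H_{\mu\nu}$ and $\delta\phi$ with coefficients that are smooth at the horizon. Regularity at the future horizon therefore selects the behavior $e^{iw\ell}$.

When $H_{22}=0$, the $22$ component of (B.3) reads

$$\delta K=q'+\Big(K_0+\frac{2a'}a\Big)q-\frac{2V_\phi}{ad}\,\delta\phi.\tag{B.4}$$

### B.1 Shear channel

The invariant is $\psi=H_{12}+\frac k\omega H_{02}$. In the gauge $H_{02}=0$, with $N^{(2)}$ the shift along $x^2$,

$$2K^1{}_2=\psi'-ikN^{(2)},\qquad2fK^0{}_2=-i\omega N^{(2)}.$$

The constraint (B.1) gives $\omega K^0{}_2=kK^1{}_2$. Eliminating the shift and using (B.3),

$$\psi'=2mK^1{}_2,\qquad(K^1{}_2)'+K_0K^1{}_2=-\tfrac12\Omega^2\psi.$$

The current is $J=-e^{nA+B}\,{\rm Im}(\bar\psi K^1{}_2)/8\pi G_N$. Setting $\Pi=-e^{A+B}K^1{}_2/(2\pi Tz^d)$ gives (2.7).

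### B.2 Sound channel of the CFT

Here $H_{22}=\dots=H_{dd}$, and the invariant is

$$2\sigma=H_{11}+\frac{2k}\omega H_{01}+uH_{00}-\Big[1-uf\Big(1+\frac ba\Big)\Big]H_{22}.$$

In the gauge $H_{00}=H_{01}=H_{22}=0$ we have

$$\delta K^0{}_0=i\omega N^0-(a+b)q,\qquad\delta K^1{}_1=\sigma'-ikN^1-aq,\qquad\delta K^2{}_2=-aq,$$

$$K^1{}_0=-fK^0{}_1=\tfrac i2\big(\omega N^1+kfN^0\big).$$

Let $X=\delta(K-K^1{}_1)$ and $Y=\delta(K-K^0{}_0)$. The constraints (B.1) give

$$K^1{}_0=\frac{kf}\omega X,\qquad Y=b\sigma-ufX.$$

Since $fb/a=nt/2$, the function in (2.14) is $\mathcal D=m-ufb/(ad)$. Eliminating the shifts gives the first equation below. The other two are (B.2), with $\delta\hat R=-2\Omega^2\sigma$, and (B.4):

$$\begin{aligned}ad\,\mathcal D\,q&=\sigma'-b\sigma,\\ad\,\mathcal D\,X&=-d(d-1)a^2q-\big[\Omega^2+b(ad+b)\big]\sigma,\\q'&=mX+b\sigma-(2a+3b)q.\end{aligned}\tag{B.5}$$

The background satisfies $a'=ab$, $b'=-K_0b$ and $\mathcal D'=-\frac{d-1}dufb$. Eliminating $q$ and $X$, we obtain

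$$\sigma''+\Big(K_0-\frac{2\mathcal D'}{\mathcal D}\Big)\sigma'+\Big(\frac{2b\mathcal D'}{\mathcal D}+m\Omega^2\Big)\sigma=0.\tag{B.6}$$

For $d=3$ this is the sound equation of Kovtun and Starinets [9]. From (A.1) and (B.5), the current is

$$J=\frac{e^{nA+B}}{8\pi G_N}\,{\rm Im}(\bar\sigma X)=-\frac{d-1}d\,\frac{e^{nA+B}}{8\pi G_N\mathcal D^2}\,{\rm Im}(\bar\sigma\sigma').$$

The function $\sigma_0$ obeys $\sigma_0'=-\mathcal D'=b(\sigma_0-\mathcal D)$ and $\sigma_0''+K_0\sigma_0'=2b\sigma_0'$. It therefore solves (B.6) with the term $m\Omega^2$ omitted. Substituting $\sigma=\sigma_0\chi$ gives

$$\partial_\ell(p\,\partial_\ell\chi)+w^2pm\,\chi=0,\qquad p=\frac{\sigma_0^2}{z^d\mathcal D^2}.$$

With $d\xi=d\ell/p$ and $\varrho_L=p^2m$, this is (2.15).

### B.3 Scalar channel at zero momentum

In the gauge $H_{\mu\nu}=0$ we have $\delta\phi=\varphi$, and (B.1) gives $ad\,q=\phi_0'\varphi$. The linearized scalar equation is

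$$\varphi''+K_0\varphi'+\Omega^2\varphi+\phi_0'(\delta K-q'-K_0q)-2\phi_0''q=V_{\phi\phi}\,\varphi.$$

Using (B.4), it becomes

$$\varphi''+K_0\varphi'+(\Omega^2-U)\varphi=0,\qquad U=V_{\phi\phi}+\frac{2\phi_0'}d\Big[\frac{V_\phi}a+\Big(\frac{\phi_0'}a\Big)'\Big].$$

At the horizon $a$ has a simple zero, because $a\ge e^B$, and $\phi_0'$ vanishes. So $U$ is bounded there, and the two Frobenius solutions behave as $e^{\pm iw\ell}$. Since $q/\varphi$ is real, (A.1) gives $J=2sTz^{-d}\,{\rm Im}(\bar\varphi\,\partial_\ell\varphi)$.

## C. Monotonicity of the reference solutions

### C.1 A sufficient condition

Let $v=\varrho_0^{-1/2}$ and $\Sigma=v^2\dddot v$. Assume that

1. $\Sigma>0$ and $\dot\Sigma<0$ on $(0,\infty)$;
2. near the horizon $v$ is analytic in $e^{-\xi}$, and $e^\xi\Sigma$ has a positive limit.

We show that (3.2) then holds for all $w>0$. Equivalently, we show that $\beta=v/\alpha$ has $\dot\beta>0$.

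Write $\chi_0=\sqrt\alpha\,e^{i\theta}$. Conservation of the current gives $\alpha\dot\theta=w$, so $\alpha>0$ and $\theta$ is a good coordinate. Equation (2.9) implies

$$\dot\alpha^2+4w^2=2\alpha\ddot\alpha+4w^2\varrho_0\alpha^2,\qquad\dddot\alpha+4w^2\varrho_0\dot\alpha+2w^2\dot\varrho_0\alpha=0.$$

The first relation gives

$$w^2(\beta_{\theta\theta}+4\beta)=\alpha\ddot v-\dot\alpha\dot v+\ddot\alpha v+4w^2\varrho_0\alpha v.$$

By the second relation and $\varrho_0v^2=1$, the $\xi$-derivative of the right-hand side is $\alpha\dddot v$. Hence

$$\beta_{\theta\theta\theta}+4\beta_\theta=\frac\Sigma{w^3\beta^2}.$$

The Frobenius expansion at the horizon shows that $\beta-1$ and its derivatives are $O(e^{-\xi})$. The decaying solution for $\beta_\theta$ is therefore

$$\beta_\theta(\theta)=\frac1{2w^3}\int_0^\infty\sin2\vartheta\ \frac\Sigma{\beta^2}(\theta+\vartheta)\,d\vartheta.\tag{C.1}$$

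If $\Sigma/\beta^2$ is strictly decreasing on $(\theta,\infty)$, each positive half-period outweighs the following negative one, and the integral is positive.

By assumption 2, $\Sigma/\beta^2$ is decreasing near the horizon, so $\dot\beta>0$ there. Suppose that $\dot\beta$ vanishes somewhere, and let $\xi_1$ be its largest zero. On $(\xi_1,\infty)$ the function $\beta$ increases and $\Sigma$ decreases. Then (C.1) gives $\dot\beta(\xi_1)>0$, a contradiction. This proves (3.2).

### C.2 The conformal density

Here $v=t^{d/n}m^{1/2}$ and $\partial_\xi=(f/m)\,\partial_t$. Let $\tau=ut/m\ge0$. All derivatives follow from the rule, valid for arbitrary exponents,

$$\partial_\xi\big(t^am^bf^c\tau^j\big)=t^{a-1}m^{b-1}f^c\tau^j\,\big\{f\,[a+j+(b-j)\tau]-c\,t\big\}.$$

Two applications give

$$\ddot v=-\frac{f\,\big[(8+27\tau^2)f+(24+18\tau)t\big]}{36\,t^{4/3}m^{3/2}}\quad(d=2),$$

$$\ddot v=-\frac{f\,\big[(3+12\tau^2)f+(12+8\tau)t\big]}{16\,t^{5/4}m^{3/2}}\quad(d=3).$$

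Two more give

$$\Sigma=\frac{f\,(p_0f^2+p_1ft+p_2t^2)}{C_1\,t^{3/n}m^{3/2}},\qquad-\dot\Sigma=\frac{f\,(q_0f^3+q_1f^2t+q_2ft^2+q_3t^3)}{C_2\,t^{1+3/n}m^{5/2}},$$

with the following coefficients.

| | $d=2$ | $d=3$ |
|---|---|---|
| $C_1,\ C_2$ | $216,\ 432$ | $64,\ 256$ |
| $p_0$ | $64+72\tau-108\tau^2+567\tau^3$ | $15+18\tau-36\tau^2+168\tau^3$ |
| $p_1$ | $144+144\tau+594\tau^2$ | $36+48\tau+176\tau^2$ |
| $p_2$ | $144+108\tau$ | $48+32\tau$ |
| $q_0$ | $128+192\tau+576\tau^2-3024\tau^3+5103\tau^4$ | $45+72\tau+360\tau^2-2016\tau^3+3024\tau^4$ |
| $q_1$ | $384+576\tau-2304\tau^2+7560\tau^3$ | $144+192\tau-1536\tau^2+4480\tau^3$ |
| $q_2$ | $288+576\tau+2916\tau^2$ | $48+384\tau+1728\tau^2$ |
| $q_3$ | $288+216\tau$ | $192+128\tau$ |

Only $p_0$, $q_0$ and $q_1$ contain a negative coefficient. In each of them, the last three terms are a power of $\tau$ times a quadratic with negative discriminant. The closest case is $q_0$ for $d=3$, where the quadratic is $72(5-28\tau+42\tau^2)$ and $28^2<4\cdot5\cdot42$.

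All the polynomials are therefore positive for $\tau\ge0$, and assumption 1 holds. Assumption 2 follows from $e^{-\xi}=fe^{ut}$ and $p_2>0$.

### C.3 The density $1/t$

For $u=0$ and $v=t^{1/2}$, the same rule gives

$$\Sigma=\tfrac18\,f\,\big(3t^{-3/2}+t^{1/2}\big).$$

Both factors are positive and decreasing on $0<t<1$, and $f=e^{-\xi}$. So both assumptions hold.
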